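\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\usepackage{enumerate}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\calO}{\mathcal O}
\newcommand{\calM}{\mathcal M}
\newcommand{\frako}{\mathfrak o}
\newcommand{\frakq}{\mathfrak q}
\newcommand{\frakP}{\mathfrak P}
\newcommand{\bs}{\backslash}
\newcommand{\St}{\mathrm{St}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frob}{Frob}

\newtheorem{lem}{Lemma}
\numberwithin{lem}{section}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

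\begin{document}

\title{The levels at which Hecke operators are nilpotent mod 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all levels and characters for which the Hecke operators act locally nilpotently on modular forms mod 2, which completes a classification begun by Ono and Taguchi. We also restrict the levels at which this can happen on newforms alone, using 2-groups acting on quaternionic modular forms.
\end{abstract}

\maketitle

\section{Introduction}

Serre observed, and Tate \cite{tate} proved, that every Hecke eigenvalue at an odd prime in level 1 is divisible by each prime above 2. Ono and Taguchi \cite{ono-taguchi} raised the problem of classifying the spaces of modular forms with this property. Here we solve that problem for every level and character, all weights being taken together. We state this result first, and then turn to the corresponding question for newforms.

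Fix a prime $\lambda$ of $\bar \Q$ above 2. Let $N \ge 1$, let $\chi$ be a Dirichlet character mod $N$, and let $M_k(N,\chi)$ be the space of modular forms of weight $k$ and character $\chi$ for $\Gamma_0(N)$. Call $(N,\chi)$ \emph{nilpotent} if, for every $k \ge 1$ and every prime $p \nmid 2N$, the operator $T_p$ is nilpotent on the reduction mod $\lambda$ of the $\lambda$-integral forms in $M_k(N,\chi)$. Equivalently, every eigenform $f$ in one of these spaces has eigenvalues
\begin{equation} \label{eq:even}
a_p(f) \equiv 0 \bmod \lambda \quad \text{for all } p \nmid 2N.
\end{equation}

\begin{thm} \label{thm1}
The pair $(N,\chi)$ is nilpotent if and only if the order of $\chi$ is a power of $2$ and the odd part of $N$ is one of
\[ 1, \ 3, \ 5, \ 7, \ 9, \ 15, \ 17, \ 21, \ 41, \ 45, \ 63. \]
\end{thm}

These eleven numbers are the divisors of 17, 41, 45 and 63. They are also precisely the odd $N$ for which every semisimple Galois representation of $\Q$ into $\SL_2(\bar \F_2)$, of conductor dividing $N$, is trivial (Propositions \ref{prop:exist} and \ref{prop:nonexist}). Letting $\chi$ run over all characters mod $N$ gives

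\begin{cor} \label{cor1}
The operators $T_p$, $p \nmid 2N$, are nilpotent mod $2$ on $M_k(\Gamma_1(N))$ for all $k$ if and only if the odd part of $N$ is $1$, $3$, $5$, $15$ or $17$.
\end{cor}

The condition is weaker if we impose it only on newforms. Say an odd number $N$ is \emph{totally even} if \eqref{eq:even} holds for every newform of level exactly $N$, trivial character and any weight. Since the set of newforms is Galois stable, this does not depend on $\lambda$. Santra \cite{santra} recently asked whether there are infinitely many odd levels at which all newforms have even coefficients. Our second result limits the totally even levels.

\begin{thm} \label{thm2}
Suppose $N$ is totally even.
\begin{enumerate}[(a)]
\item Either $N$ is squarefree, or $N$ is $9$ times a squarefree number prime to $3$.
\item Let $K$ be an imaginary quadratic field, unramified outside $2N$, in which no prime factor of $N$ splits. Then $\Pic(\Z + 2\frako_K)$ is a $2$-group.
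\end{enumerate}
Moreover, the totally even levels have density zero, and the totally even prime powers are exactly $3$, $5$, $7$, $9$, $17$ and $41$.
\end{thm}

For instance, taking $K = \Q(\sqrt{-N})$ in (b) shows that no squarefree $N \equiv 3 \bmod 8$ other than $3$ is totally even. Theorem \ref{thm2} answers Santra's question in the negative for prime powers. It does not settle the question for general $N$.

Earlier work gave sufficient conditions for nilpotence. The ``if'' part of Corollary \ref{cor1} is due to Ono and Taguchi \cite{ono-taguchi}, who applied it to quadratic forms, partitions and central $L$-values. For trivial character, Santra's list \cite{santra} of levels at which all newforms are even contains each number in Theorem \ref{thm1} except 63. Thus what is new in Theorem \ref{thm1} is the odd part 63, the uniformity in the character, and above all the fact that the list is complete.

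In the opposite direction, Kedlaya and Medvedovsky \cite{kedlaya-medvedovsky} studied the dihedral forms mod 2 of prime level, which come from the odd parts of class groups. These do not suffice for our purpose, because class numbers can be powers of 2. The bound we need on the prime factors of $N$ instead follows quickly from theorems of Mazur \cite{mazur}, Calegari--Emerton \cite{calegari-emerton} and Ogg \cite{ogg}, and we claim no originality for that step.

\medskip
We now outline the arguments. They rest on the fact that a 2-group cannot separate systems of eigenvalues mod 2. For the group generated by the local involutions of a definite quaternion algebra, this is a theorem of Martin \cite{martin}: every weight 2 eigenform is congruent to one on which all of these involutions act trivially.

In Section \ref{sec:qmfs} we record this principle for 2-groups of level structures, and lift the resulting forms to weight 2 or 4. In Section \ref{sec:dihedral} we apply it to CM forms whose local types have 2-power order. This produces dihedral forms which are new at a prescribed squarefree level.

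Section \ref{sec:reps} determines the conductors which admit a nontrivial representation. Once the prime factors are bounded, fourteen minimal levels remain, and most are dealt with by cubic fields or class groups. At level 205 we find an odd trace of a Hecke operator, which becomes visible after passing to the invariants of the local involutions. For the nonexistence statement we use Serre's conjecture \cite{kw}, \cite{kisin}, together with the tabulated coefficient fields of finitely many weight 2 newforms \cite{lmfdb}. The two theorems are deduced in Section \ref{sec:proofs}.

\section{Quaternionic modular forms mod 2} \label{sec:qmfs}

Write $\F = \bar \F_2$ for the residue field of $\lambda$, and $G_K$ for the absolute Galois group of a number field $K$. All representations are continuous, and the conductor of a representation over $\F$ means its prime-to-2 Artin conductor.

An eigenform $f \in M_k(N,\chi)$ has an associated semisimple representation $\rho_f : G_\Q \to \GL_2(\F)$, with $\tr \rho_f(\Frob_p) = a_p(f) \bmod \lambda$ for $p \nmid 2N$. Its determinant is the reduction of $\chi$, and its conductor divides $N$ \cite{carayol}. If $\chi$ has 2-power order, then $\rho_f$ takes values in $\SL_2(\F)$. In this case, by the Chebotarev and Brauer--Nesbitt theorems, \eqref{eq:even} holds if and only if $\rho_f$ is trivial.

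\subsection{Actions of 2-groups}

Let $B$ be a definite quaternion algebra over $\Q$ of discriminant $D$, and $\hat B^\times$ its group of finite ideles. For an open compact subgroup $U = \prod U_p$ of $\hat B^\times$ and a ring $R$, let $\calM(U,R)$ be the module of $R$-valued functions on the finite set $B^\times \bs \hat B^\times / U$. It carries the usual Hecke operators $T_p$ for almost all $p$. We say a semisimple representation $\rho : G_\Q \to \SL_2(\F)$ \emph{occurs} in a Hecke module over $\F$ if some nonzero vector $\phi$ satisfies $T_p \phi = \tr \rho(\Frob_p) \phi$ for almost all $p$.

\begin{lem} \label{lem:2gp}
Let $U'$ be a normal subgroup of $U$ of $2$-power index. If $\rho$ occurs in $\calM(U',\F)$, then it occurs in $\calM(U,\F)$.
\end{lem}

\begin{proof}
The group $U/U'$ acts by right translation and commutes with almost all $T_p$, so it preserves the eigenspace belonging to $\rho$. A finite 2-group acting on a nonzero vector space of characteristic 2 fixes a nonzero vector.
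\end{proof}

\subsection{Lifting to characteristic zero}

Suppose $U$ contains $\hat \Z^\times$ and has reduced norm $\hat \Z^\times$. An eigenfunction in $\calM(U,\bar \Q)$ is then either constant, with eigenvalues $p+1$, or corresponds under the Jacquet--Langlands correspondence to a weight 2 newform $f$ of trivial character. We will use the following standard local facts (see \cite{bushnell-henniart}). For $p | D$, let $\calO_p$ be the maximal order of $B_p$ and $\frakP_p$ its maximal ideal.
\begin{enumerate}[(i)]
\item If $p \nmid D$ and $U_p$ is the unit group of an Eichler order of level $p^e$, then the exponent of $p$ in the level of $f$ is at most $e$.
\item If $p | D$ and $U_p = \calO_p^\times$, this exponent is 1.
\item If $p | D$, the irreducible tamely ramified 2-dimensional parameters correspond to the 2-dimensional irreducible representations of $B_p^\times/(1+\frakP_p)$. They have conductor $p^2$. The inertia group acts on the former, and $\calO_p^\times$ on the latter, by $\theta \oplus \theta^p$ for the same character $\theta \ne \theta^p$ of $\F_{p^2}^\times$.
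\end{enumerate}

Since $\calM(U,\F) = \calM(U,\Z) \otimes \F$, the Deligne--Serre lemma \cite[Lem 6.11]{deligne-serre} lifts any system of eigenvalues in $\calM(U,\F)$ to characteristic zero. The constant function reduces to the system of the trivial representation. Hence we have

\begin{lem} \label{lem:lift2}
With $U$ as above, any nontrivial $\rho$ occurring in $\calM(U,\F)$ is isomorphic to $\rho_f$ for a weight $2$ newform $f$ of trivial character which comes from $\calM(U,\bar \Q)$.
\end{lem}

Next we remove the level at 2, at the cost of allowing weight 4.

\begin{lem} \label{lem:lift4}
Suppose $D$ is odd, and $U = \hat \calO^\times$ for an Eichler order $\calO$ of odd level $M$. Let $U'$ be obtained from $U$ by replacing $U_2 = \GL_2(\Z_2)$ with an open subgroup. If a nontrivial $\rho$ occurs in $\calM(U',\F)$, then $\rho \simeq \rho_f$ for a newform $f$ of weight $2$ or $4$ and trivial character, whose level is divisible by $D$ and divides $DM$.
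\end{lem}

\begin{proof}
We may shrink $U_2'$ to a principal congruence subgroup, and then by Lemma \ref{lem:2gp} assume it is the kernel of $\GL_2(\Z_2) \to \GL_2(\F_2) \simeq S_3$. The eigenspace of $\rho$ contains a simple $\F[S_3]$-module. If this module is trivial, then $\rho$ occurs in $\calM(U,\F)$ and Lemma \ref{lem:lift2} applies. So suppose it is the 2-dimensional simple module $\St \otimes \F$. We realize $\St$ as the trace zero matrices over $\F_2$ modulo scalars, with the conjugation action. It is self-dual, and it is a quotient of the lattice $L$ of trace zero matrices over $\Z_2$.

For a $U_2$-module $V$, let $\calM(U;V)$ be the module of functions $\phi : B^\times \bs \hat B^\times \to V$ with $\phi(xu) = u_2^{-1}\phi(x)$ for $u \in U$. Then $\rho$ occurs in $\calM(U;\St) \otimes \F$. If $x_1, \dots, x_h$ represent $B^\times \bs \hat B^\times/U$, we have
\[ \calM(U;V) \simeq \bigoplus_j V^{\Gamma_j}, \qquad \Gamma_j = x_j^{-1}B^\times x_j \cap U. \]

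We claim $L^{\Gamma_j} \to \St^{\Gamma_j}$ is onto for each $j$. If $3$ divides $|\Gamma_j|$, then $\St^{\Gamma_j} = 0$. Otherwise $\Gamma_j$ is cyclic of order 2 or 4, because $B^\times$ has no element of order 8, and contains a quaternion group only when $D = 2$. The claim is clear for $\Gamma_j = \{\pm 1\}$. In the remaining case, a generator $\gamma$ of $\Gamma_j$ satisfies $\gamma^2 = -1$, so its component at 2 lies in $L^{\Gamma_j}$. This component is not scalar mod 2, since $(\gamma - 1)/2$ is not integral. Hence $\gamma$ maps to a transposition in $S_3$, the space $\St^{\Gamma_j}$ is a line, and the image of $\gamma$ spans it.

Consequently $\calM(U;L) \to \calM(U;\St)$ is onto, and $\rho$ occurs in $\calM(U;L) \otimes \F$. By the Deligne--Serre lemma, its eigenvalues lift to $\calM(U;L) \otimes \bar \Q_2$. As $L \otimes \Q_2 \simeq \mathrm{Sym}^2 \otimes \det^{-1}$, the Jacquet--Langlands correspondence identifies the lifted eigenvalues with $a_p(f)/p$ for a weight 4 newform $f$ of the stated level. Finally, $a_p(f)/p \equiv a_p(f) \bmod \lambda$ for odd $p$.
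\end{proof}

\section{Dihedral newforms} \label{sec:dihedral}

The modularity of dihedral representations mod 2 is well known; see Rohrlich and Tunnell \cite{rohrlich-tunnell}. We need a version in which the form is also new at primes where the representation is unramified.

\begin{prop} \label{prop:dihedral}
Let $N$ be odd and squarefree. Let $K$ be an imaginary quadratic field, unramified outside $2N$, in which no prime factor of $N$ splits. For any nontrivial character $\psi : \Pic(\Z + 2\frako_K) \to \F^\times$, there is a newform $f$ of level $N$, weight $2$ or $4$, and trivial character, with $\rho_f \simeq \Ind_K^\Q \psi$.
\end{prop}

\begin{proof}
View $\psi$ as a character of $G_K$, and put $\rho = \Ind_K^\Q \psi$. The conjugate of $\psi$ is $\psi^{-1} \ne \psi$, so $\rho$ is irreducible and has trivial determinant. The group $\Pic(\Z+2\frako_K)$ has order at most 2 when $K$ is $\Q(i)$, $\Q(\sqrt{-2})$ or $\Q(\sqrt{-3})$, so $K$ is none of these. Thus $\frako_K^\times = \{ \pm 1 \}$, and some prime $q_0 | N$ ramifies in $K$. Let $D$ be whichever of $N$ and $N/q_0$ has an odd number of prime factors. Let $B$ have discriminant $D$, and put $U = \hat \calO^\times$ for an Eichler order $\calO$ of level $N/D$.

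For each prime $\frakq$ of $K$ dividing $D$, choose a character $\eta_\frakq$ of $(\frako_K/\frakq)^\times$ which has 2-power order and is faithful on the Sylow 2-subgroup. Choose a character $\eta_2$ of $(\frako_K/4)^\times$ of 2-power order so that $\eta = \eta_2 \prod \eta_\frakq$ satisfies $\eta(-1) = -1$. There is then a Hecke character $\xi_0$ of $K$ with $\xi_0((\alpha)) = \eta(\alpha)\alpha$ for $\alpha$ prime to $2D$. The reduction $\bar \xi_0 : G_K \to \F^\times$ of the associated $\lambda$-adic character is unramified outside 2, because the $\eta_\frakq$ have 2-power order. Let $\xi$ be the product of $\xi_0$ with the Teichm\"uller lift of $\psi \bar \xi_0^{-1}$. The weight 2 CM newform $g$ attached to $\xi$ has $\rho_g \simeq \rho$, and its level is divisible only by primes dividing $2N$.

Let $q | D$, and let $\frakq$ be the prime of $K$ above $q$. The parameter $\Ind \xi_\frakq$ of $g$ at $q$ is tame, and inertia acts on it through a 2-group. To see that it is irreducible, we check that $\xi_\frakq$ differs from its conjugate. If $q$ is inert, then $\eta_\frakq^q \ne \eta_\frakq$, since $q^2-1$ is divisible by a higher power of 2 than $q-1$ is. If $q$ is ramified, take a uniformizer $\varpi$ with $\bar \varpi = -\varpi$. Then $\xi_\frakq(\bar \varpi)/\xi_\frakq(\varpi) = \eta_\frakq(-1) = -1$.

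Hence $g$ transfers to $B^\times$, and by (iii) the group $U_q$ acts on the local component through a finite 2-group for each $q | D$. If $D \ne N$, the parameter at $q_0$ is the sum of an unramified character and its twist by a ramified quadratic character. So the component at $q_0$ has a vector fixed by a subgroup of index 2 in $U_{q_0}$.

We obtain an eigenfunction in $\calM(U',\bar \Q)$, where $U_2'$ is open in $U_2$ and $\prod_{p \ne 2} U_p'$ is normal of 2-power index in $\prod_{p \ne 2} U_p$. Scale it to be $\lambda$-integral and nonzero mod $\lambda$. The character of $g$ is trivial mod $\lambda$, so reduction shows that $\rho$ occurs in $\calM(U',\F)$. By Lemma \ref{lem:2gp} we may assume $U_p' = U_p$ for all odd $p$. Lemma \ref{lem:lift4} now gives a newform $f$ of level $D$ or $N$ with $\rho_f \simeq \rho$. Since $\rho$ is ramified at $q_0$, the level is $N$.
\end{proof}

\section{Representations of given conductor} \label{sec:reps}

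Throughout this section, $\rho$ denotes a semisimple representation $G_\Q \to \SL_2(\F)$. Call $\rho$ \emph{good} if it is irreducible and is not induced from $\Q(i)$. This is the condition which will let us prescribe the character of a lift.

\begin{lem} \label{lem:good}
If $\rho$ is nontrivial and has squarefree conductor, then $\rho$ is good.
\end{lem}

\begin{proof}
Suppose not. Then the restriction of $\rho$ to $G_{\Q(i)}$ is $\psi \oplus \psi^{-1}$, where $\psi$ has odd order. If $\psi$ were ramified above an odd prime $p$, then inertia at $p$ would fix no nonzero vector, and $p^2$ would divide the conductor. So $\psi$ is unramified outside 2, and therefore trivial by class field theory. Thus $\rho$ factors through a group of order 2. Being semisimple, it is trivial.
\end{proof}

\subsection{Prime conductor}

\begin{lem} \label{lem:prime}
Let $q$ be an odd prime other than $3$, $5$, $7$, $13$, $17$ and $41$. Then $\rho_f$ is nontrivial for some newform $f \in S_2(\Gamma_0(q))$.
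\end{lem}

\begin{proof}
Let $g$ be the genus of $X_0(q)$, and $e$ the number of newforms $f \in S_2(\Gamma_0(q))$ with $\rho_f$ trivial. By Mazur \cite[II.9.7, II.14.1]{mazur}, these are the forms belonging to the Eisenstein maximal ideal above 2, and $e = 0$ unless $q \equiv 1 \bmod 8$. Since $g > 0$, we may assume $q \equiv 1 \bmod 8$.

Let $h$ be the class number of $\Q(\sqrt{-q})$, and $2^m$ the exact power of 2 dividing $h$. Calegari and Emerton \cite[Thm 1.1]{calegari-emerton} proved that $e = 2^{m-1}-1$. The Fricke involution has $h$ fixed points on $X_0(q)$. If $g^+$ is the genus of the quotient, the Riemann--Hurwitz formula therefore gives
\[ g = 2g^+ + \frac h2 - 1 \ge 2g^+ + e. \]
By Ogg \cite{ogg}, $g^+ = 0$ only for the primes $q \le 31$ and $q = 41, 47, 59, 71$. Of these, only 17 and 41 are $1 \bmod 8$. Hence $g > e$.
\end{proof}

\subsection{Two quaternionic constructions}

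\begin{lem} \label{lem:205}
There is a good $\rho$ of conductor dividing $205$.
\end{lem}

\begin{proof}
Take $D = 41$, and $U = \hat \calO^\times$ for an Eichler order $\calO$ of level 5. For $d | 205$, multiplication by the two-sided ideal of $\calO$ of norm $d$ defines an operator $\sigma_d$ on $\calM(U,\Q)$. These give an action of $(\Z/2\Z)^2$ which commutes with the Hecke operators. We compute the trace of $T_7$ on its invariants.

Let $\calO_1, \dots, \calO_h$ be the left orders of a set of ideal class representatives. The trace of $T_7\sigma_d$ on $\calM(U,\Q)$ counts the elements of the $\calO_j$ which have norm $7d$ and trace divisible by $d$, each with weight $1/|\calO_j^\times|$. Eichler's formula for optimal embeddings \cite[Ch 30]{voight} turns this into
\begin{equation} \label{eq:trace}
\tr T_7 \sigma_d = \frac 12 \sum_{\substack{t \in d\Z \\ \Delta = t^2 - 28d < 0}} H(-\Delta) \left( 1 + \leg{\Delta}{5} \right) \left( 1 - \leg{\Delta}{41} \right),
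\end{equation}
where $H$ is the Hurwitz class number. This form of the formula is valid because no $\Delta$ which appears is divisible by $5^2$ or $41^2$.

The values $\Delta = -28, -27, -12, -3$ (for $d=1$) and $\Delta = -1148$ (for $d = 41$) are nonresidues mod 5. The values $\Delta = -115, -40$ (for $d=5$) are nonzero residues mod 41. These terms all vanish, and the remaining ones are as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$d$ & $t$ & $-\Delta$ & $H(-\Delta)$ & local factors \\
\hline
1 & $\pm 2$ & 24 & 2 & $2 \cdot 2$ \\
1 & $\pm 3$ & 19 & 1 & $2 \cdot 2$ \\
5 & 0 & 140 & 8 & $1 \cdot 2$ \\
205 & 0 & 5740 & 16 & $1 \cdot 1$
\end{tabular}
\end{center}
The last two rows use $H(4n) = 4h(-n)$ for squarefree $n \equiv 3 \bmod 8$, $n > 3$, along with $h(-35) = 2$ and $h(-1435) = 4$.

So \eqref{eq:trace} equals $12, 8, 0, 8$ for $d = 1, 5, 41, 205$, and the trace of $T_7$ on the invariants is $(12+8+0+8)/4 = 7$. As this is odd, some eigenfunction has a $T_7$-eigenvalue which is nonzero mod $\lambda$. That eigenfunction is not constant, so it corresponds to a newform $f$ of level dividing 205 with $\rho_f$ nontrivial. Now apply Lemma \ref{lem:good}.
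\end{proof}

\begin{rem}
The trace of $T_7$ on the whole space is 12, which shows nothing. Its traces on the four sign eigenspaces are $7, 3, 3, -1$. They have the same parity, in keeping with the congruences between sign patterns found in \cite{martin}.
\end{rem}

\begin{lem} \label{lem:289}
There is a good $\rho$ of conductor dividing $289$.
\end{lem}

\begin{proof}
Take $D = 17$, and let $\calO$ be maximal. Let $\theta$ be a character of order 3 of $\F_{289}^\times$, regarded as a character of $\hat \calO^\times$, and let $U$ be its kernel. Since $3 \nmid 16$, the group $U$ contains $\hat \Z^\times$ and has reduced norm $\hat \Z^\times$. There are two ideal classes, and the left order of one of them has unit group $\{ \pm 1 \}$. So the subspace of $\calM(U,\bar \Q)$ on which $\hat \calO^\times$ acts by $\theta$ is nonzero.

By (iii), an eigenfunction in this subspace corresponds to a newform $f$ of level 289 for which inertia at 17 acts by $\theta \oplus \theta^{-1}$. Frobenius interchanges these two characters, and they stay distinct mod $\lambda$. Hence $\rho_f$ is irreducible even on a decomposition group at 17. As 17 splits in $\Q(i)$, $\rho_f$ is good.
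\end{proof}

\subsection{Existence and nonexistence}

\begin{prop} \label{prop:exist}
Let $N$ be an odd number dividing none of $17$, $41$, $45$, $63$. Then $N$ is divisible by $7^2$, by $41^2$, or by the conductor of a good representation. In each case there is a nontrivial $\rho$ of conductor dividing $N$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:good} and \ref{lem:prime}, we may assume the prime factors of $N$ lie among $3, 5, 7, 13, 17, 41$. Then $N$ is divisible by one of
\[ 13, \ 25, \ 27, \ 49, \ 289, \ 1681, \ 35, \ 51, \ 85, \ 119, \ 123, \ 205, \ 287, \ 697. \]

A non-Galois cubic field gives an irreducible representation with image $S_3 \simeq \SL_2(\F_2)$. Its conductor divides the discriminant of the field, and the only quadratic field from which it is induced is the resolvent. Each polynomial in the table below has no rational root, and its discriminant is not of the form $\pm n^2$. So each gives a good representation.
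\begin{center}
\begin{tabular}{c|l|r}
level & polynomial & discriminant \\
\hline
13 & $x^3 - x + 2$ & $-104$ \\
25 & $x^3 - x^2 + 2x + 2$ & $-200$ \\
27 & $x^3 - 2$ & $-108$ \\
35 & $x^3 + 2x - 2$ & $-140$ \\
51 & $x^3 - x^2 + x - 3$ & $-204$ \\
85 & $x^3 - x^2 - 6x + 10$ & $-680$ \\
123 & $x^3 - x^2 + 3x + 3$ & $-492$ \\
697 & $x^3 - 7x - 5$ & $697$
\end{tabular}
\end{center}

Since $h(-119) = 10$ and $h(-287) = 14$, inducing class group characters of orders 5 and 7 gives good representations of conductors 119 and 287. The levels 205 and 289 were treated in Lemmas \ref{lem:205} and \ref{lem:289}. This proves the first assertion. For the second, if $q$ is 7 or 41, take $\rho = \psi \oplus \psi^{-1}$ with $\psi$ a nontrivial character mod $q$ of odd order.
\end{proof}

\begin{prop} \label{prop:nonexist}
Let $N$ be $17$, $41$, $45$ or $63$. Then every $\rho$ of conductor dividing $N$ is trivial.
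\end{prop}

\begin{proof}
If $\rho = \psi \oplus \psi^{-1}$ is reducible, then $\psi$ has odd order and the square of its conductor divides $N$. So $\psi$ has conductor dividing 3, and is trivial.

Suppose $\rho$ is irreducible. By Serre's conjecture \cite{kw}, \cite{kisin}, it comes from a cuspidal eigenform for $\Gamma_1(N)$. The reduction of this form is a nonzero modular form on $X_1(N)$ over $\F$, and it is fixed by the diamond operators because $\det \rho$ is trivial. Divide it by the highest possible power of the Hasse invariant, and restrict it to the supersingular points. As explained by Serre \cite{serre}, the result is a nonzero element of $\calM(U,\F)$ with the same eigenvalues. Here $D = 2$, $U_2 = 1+\frakP_2$, and away from 2 the group $U$ is the unit group of an Eichler order of level $N$. By Lemma \ref{lem:lift2}, $\rho \simeq \rho_f$ for a weight 2 newform $f$ of trivial character and level $2d$ or $4d$, where $d | N$.

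According to \cite{lmfdb}, every such newform has rational coefficients, apart from the following three Galois orbits.
\begin{center}
\begin{tabular}{c|l}
level & coefficient field \\
\hline
68 & $\Q(\sqrt 3)$ \\
82 & $\Q(\sqrt 2)$ \\
164 & $\Q[x]/(x^4 - 2x^3 - 10x^2 + 22x - 2)$
\end{tabular}
\end{center}
The prime 2 is totally ramified in each of these fields. So $\rho$ has traces in $\F_2$, and after conjugation its image is $\SL_2(\F_2) \simeq S_3$. It thus cuts out a cyclic cubic extension $E$ of a quadratic field $K = \Q(\sqrt m)$, where $m$ is a positive or negative divisor of 30, 34, 42 or 82.

If $E/K$ were ramified above an odd prime $p$, inertia at $p$ would fix no nonzero vector. Then $p^2$ would divide the conductor of $\rho$, and for $p = 3$ so would $27$, the ramification being wild. Hence $E/K$ is unramified outside 2. It is tame at 2, so it lies in the ray class field modulo the product $\mathfrak m$ of the primes above 2.

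The group $(\frako_K/\mathfrak m)^\times$ is trivial unless 2 is inert, that is, unless $m = -3$, $5$ or $21$. In those cases it is generated by the unit $\frac{-1+\sqrt{-3}}2$, $\frac{1+\sqrt 5}2$ or $\frac{5+\sqrt{21}}2$ respectively. So 3 must divide the class number of $K$. But each of the possible fields $K$ has class number 1, 2, 4 or 8, a contradiction.
\end{proof}

\section{Nilpotence} \label{sec:proofs}

\subsection{The full spaces}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $N'$ be the odd part of $N$. If $\chi$ has 2-power order and $N'$ is in the list, then Proposition \ref{prop:nonexist} shows that every $\rho_f$ is trivial, so $(N,\chi)$ is nilpotent.

For the converse, fix $k \ge 4$ with $\chi(-1) = (-1)^k$. There is an Eisenstein series in $M_k(N,\chi)$ with eigenvalues $1+\chi(p)p^{k-1}$, and these all vanish mod $\lambda$ only if $\chi$ has 2-power order. So assume that $\chi$ has 2-power order and that $N'$ is not in the list. We go through the cases of Proposition \ref{prop:exist}.

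Suppose $q^2 | N$ with $q = 7$ or $41$. Let $\psi$ be a nontrivial Dirichlet character mod $q$ of odd order. Since $\chi$ has 2-power order, $q^2$ does not divide the conductor of $\psi\chi$. So the Eisenstein series with eigenvalues $\psi^{-1}(p) + \psi\chi(p)p^{k-1}$ lies in $M_k(N,\chi)$. These eigenvalues are nonzero mod $\lambda$ whenever $\psi(p) \ne 1$.

Otherwise there is a good $\rho$ of conductor dividing $N'$. By Serre's conjecture it comes from a mod 2 cusp form of level $N'$ and weight 2 or 4. Multiplying by a power of the Hasse invariant, we may take the weight to be any $k' \ge 4$. Write $\chi = \chi'\chi_2$, where $\chi'$ is a character mod $N'$ and $\chi_2$ has 2-power conductor, and choose $k'$ so that $\chi'(-1) = (-1)^{k'}$. For an irreducible representation not induced from $\Q(i)$, Carayol's lemma (\cite{carayol}, \cite[Prop 1.10]{edixhoven}) says that the eigenvalues lift to characteristic zero with any prescribed lift of the character having the parity of the weight. Thus $\rho \simeq \rho_f$ for an eigenform $f \in M_{k'}(N',\chi')$. This finishes the proof if $\chi_2$ is trivial.

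If $\chi_2$ is nontrivial, choose $j \ge 3$ with $\chi_2(-1) = (-1)^j$. Then $\frac 12 L(1-j,\chi_2)$ is not $\lambda$-integral \cite[Thm 7.10, Lem 7.12]{washington}. Hence the Eisenstein series
\[ G = 1 + \frac{2}{L(1-j,\chi_2)} \sum_{n \ge 1} \Big( \sum_{d | n} \chi_2(d)d^{j-1} \Big) e^{2\pi i n z} \]
is congruent to $1 \bmod \lambda$. Scale $f$ to be $\lambda$-integral and nonzero mod $\lambda$. Then $fG \in M_{k'+j}(N,\chi)$ reduces to an eigenvector with eigenvalues $\tr \rho(\Frob_p)$, and these are not all zero.
\end{proof}

\subsection{The new spaces}

\begin{proof}[Proof of Theorem \ref{thm2}]
For (a) we use a theorem of Weinstein \cite{weinstein}. Given inertial types of trivial determinant at finitely many primes, it provides a newform of trivial character, in each large even weight, which has these types and is unramified elsewhere. There are such types of conductor $q^e$ for every odd prime $q$ and every $e \ge 1$.

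If $q^3 | N$, then any newform $f$ of level $N$ is wildly ramified at $q$. If $q \ge 5$ and $q^2$ exactly divides $N$, then $3 | q^2-1$, so we may choose $f$ of level $N$ with type $\theta \oplus \theta^{-1}$ at $q$, where $\theta$ has order 3. In either case the image of inertia in the $\lambda$-adic representation of $f$ contains a nontrivial element of odd order. Its eigenvalues are not both $1 \bmod \lambda$, so $\rho_f$ is nontrivial. This proves (a).

Let $N_0$ be the product of the primes dividing $N$, so that $N$ is $N_0$ or $3N_0$. In the second case, twisting by $\leg{-3}{\cdot}$ takes a newform of level $N_0$ to one of level $N$ without changing $\rho_f$. So $N_0$ is totally even in both cases, and (b) follows from Proposition \ref{prop:dihedral}.

In particular, the class number of $\Q(\sqrt{-N_0})$ is a power of 2. Soundararajan \cite{soundararajan} showed that the number of imaginary quadratic fields of class number $h$ is $O(h^2 (\log \log h)^4/\log h)$ as $h \to \infty$. Hence only $o(X)$ fields have as class number a power of 2 less than $X^{1/2}(\log X)^{1/3}$. On the other hand, the class numbers of the fields with $|\mathrm{disc}| \le 4X$ sum to $O(X^{3/2})$, so only $o(X)$ of them exceed this bound. Therefore the totally even levels have density zero.

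Finally, the prime powers $3, 5, 7, 9, 17, 41$ are totally even by Theorem \ref{thm1}. By (a) and Lemma \ref{lem:prime}, the only other candidate is 13. It is excluded by (b), since $\Q(\sqrt{-26})$ has class number 6.
\end{proof}

\begin{rem}
The level 145 appears in the list of \cite{santra}, where a prime above 2 is chosen for each newform. It is not totally even in our sense, because $\Q(\sqrt{-290})$ has class number 20.
\end{rem}

\end{document}
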